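# Provably efficient simulation of antiferromagnetically coupled dissipative qubits at any coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In imaginary time, two antiferromagnetically coupled qubits sharing a bosonic bath form a frustrated long-range double chain of $N$ slices. Capone *et al.* found numerically that Kandel-Domany plaquette updates shorten its autocorrelation time. We construct an update whose efficiency is guaranteed for all parameters. It grows a population of open chains with reflecting ends and obeys detailed balance exactly. We prove that: i) one update costs $O(N^{5/2}\log^2N)$ operations, and after $t$ updates the autocorrelation function of every observable is at most $3^{-t}$, for any exchange coupling, dissipation strength $\alpha$ and bath spectrum. The cost is independent of the exchange and grows as $\sqrt\alpha$, up to logarithms; ii) at large $\alpha$ and a suitable exchange, the Swendsen-Wang algorithm and all four plaquette algorithms of Capone *et al.* have autocorrelation time at least $N^{c\alpha}$ for an Ohmic bath, and stretched exponential in $N$ for a sub-Ohmic one.

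## Introduction

A bosonic environment suppresses the tunneling of a qubit and, if it is strong enough, localizes it. At equilibrium this competition is described by an Ising chain in imaginary time, with long-range ferromagnetic couplings generated by the bath. When several qubits share the bath and interact antiferromagnetically, the classical model is frustrated [1].

Frustration is a serious obstacle for the Swendsen-Wang (SW) algorithm [2]. Capone, De Filippis, Cataudella and de Candia [3] addressed it for two qubits with the Kandel-Domany method [4]. They introduced four plaquette decompositions, called LR3, LR4, LOC4 and LOC6. At $N=1001$ these gave shorter autocorrelation times than SW in almost all the cases studied. That evidence is numerical, and it does not determine how the cost grows with $N$ or with the couplings.

The available rigorous bounds do not settle this question. Those for the ferromagnetic Ising model [5] exclude frustration. The cut-width bound [6] limits the relaxation time of single-spin updates only to $N^{O(1+\alpha)}$ for an Ohmic bath, and to a stretched exponential for a sub-Ohmic one. The quasi-polynomial algorithm of Ref. [7] requires interactions decaying faster than $r^{-2}$. The recent polynomial algorithms of Refs. [8] concern impurities in a fermionic bath.

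We consider the model of Ref. [3],

$$
\mathcal H=-\frac\Delta2(\sigma_1^x+\sigma_2^x)+\frac J4\sigma_1^z\sigma_2^z+(\sigma_1^z+\sigma_2^z)\sum_k\lambda_k(a_k^\dagger+a_k)+\sum_k\omega_ka_k^\dagger a_k .
$$

With $N\ge3$ Trotter slices of width $\tau=\beta/N$, its periodic action is

$$
\mathcal S=-\tilde K\sum_{l,i}S_{l,i}S_{l,i+1}+\tilde J\sum_iS_{1,i}S_{2,i}-4\sum_{i<j}K_{ij}m_im_j, \tag{1}
$$

where $m_i=(S_{1,i}+S_{2,i})/2$ and $\tilde K=-\frac12\ln\tanh(\tau\Delta/2)>0$. We let $\tilde J$ be any real number, so it may include the equal-time contribution of the bath. The kernel has the form

$$
K_{ij}=\sum_{n\in\mathbb Z}\kappa(|i-j+nN|),\qquad \kappa(r)=\int_0^\infty e^{-\omega r}\,d\nu(\omega),\qquad F\equiv16\sum_{r=1,3,5,\dots}\kappa(r)<\infty, \tag{2}
$$

with $\nu$ a positive measure. Indeed, the oscillators give $\kappa(r)=\tau^2\sum_k\lambda_k^2e^{-\omega_k\tau r}$. The main examples are the power laws

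$$
\kappa(r)=\frac{\alpha}{2r^{1+s}},\qquad 0<s\le1. \tag{3}
$$

The Ohmic case $s=1$ is exactly the kernel simulated in Ref. [3], and it has $F=\pi^2\alpha$. As in that work, $C(t)$ denotes the normalized equilibrium autocorrelation function of an observable, and $t_{\rm aut}$ is the first $t$ with $C(t)<1/e$.

In this paper we obtain $t_{\rm aut}=1$ for all observables, at a cost per update whose exponent does not depend on any parameter. We also show that none of the algorithms of Ref. [3] has a cost bound of this kind. The new ingredient is an inequality, Eq. (16), which bounds the effect of cutting the periodic chain in two. We derive it from Gaussian domination [9] and combine it with conditional sequential Monte Carlo [10,11]. All results are analytical, and no simulations are reported.

## Monte Carlo growth method

Building a configuration piece by piece, while replicating the promising pieces, is familiar from polymer physics [12]. Randall and Sinclair [13] showed that a growth algorithm for self-avoiding walks is efficient if the numbers of walks are multiplicative up to a polynomial factor. We use a condition of the same type. The algorithm below is that of Andrieu, Doucet and Holenstein [10]. Its analysis adapts that of Andrieu, Lee and Vihola [11], and is included to make the paper self-contained.

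### Conditional growth algorithm (CG)

Let $\Sigma$ be the set of the $d$ states of one slice. Suppose that positive weights $W_n$ are given on strings of $n$ slices, for $0\le n\le N$, with $W_0=1$ and $W_N\propto e^{-\mathcal S}$. Write $Z_n=\sum_xW_n(x)$, and let $\mu=W_N/Z_N$ be the Boltzmann distribution.

The algorithm builds $N$ generations of $P$ strings each. Generation $0$ consists of $P$ empty strings. Given the members $X_{j-1}^1,\dots,X_{j-1}^P$ of generation $j-1$, define for $\xi\in\Sigma$

$$
u_j(x,\xi)=\frac{W_j(x\xi)}{W_{j-1}(x)},\qquad z_j=\frac1P\sum_{r=1}^P\sum_{\xi\in\Sigma}u_j(X^r_{j-1},\xi).
$$

A *free* member of generation $j$ chooses a parent $r$ and appends a slice $\xi$ to it, with probability $u_j(X^r_{j-1},\xi)/(Pz_j)$. Free members choose independently. One update of the current configuration $x$ has two steps.

1. Build generations $1,\dots,N$. Member $1$ of generation $j$ is forced to be $x_1\cdots x_j$, with parent $1$. All other members are free.
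2. Take as the new configuration a uniformly chosen member of generation $N$.

We call the transition probability $\Pi(x,y)$ and set $\hat Z=z_1\cdots z_N$.

To verify detailed balance, consider a run in which all members are free, followed by the uniform choice of a final member. The ancestors of this member form a line with $P^{N+1}$ possible labelings. If the line spells $x$, the choices made along it contribute the factor

$$
\frac1P\prod_{j=1}^N\frac{u_j(x_1\cdots x_{j-1},x_j)}{Pz_j}=\frac{W_N(x)}{P^{N+1}\hat Z} \tag{4}
$$

to the probability of the run. The remaining factors give the probability of the same run when this line is forced.

Now reweight the free runs by $\hat Z/Z_N$. By Eq. (4), the result is a probability distribution in which the selected string has law $\mu$. Given that string, the run is the one of step 1, up to relabeling. Given the run, the selected member is still uniform. Hence $\mu(x)\Pi(x,y)$ is the reweighted mean of $n_xn_y/P^2$, where $n_x$ counts the copies of $x$ in generation $N$. This is symmetric in $x$ and $y$, so detailed balance holds for every $P\ge2$.

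### Decorrelation bound

Assume that, for some $\Gamma\ge N$, the weights satisfy

$$
W_{j+k}(xy)\le W_j(x)W_k(y)\qquad(j,k\ge1,\ j+k\le N), \tag{5}
$$

$$
\sum_{j=1}^{n-1}Z_jZ_{n-j}\le\Gamma Z_n\qquad(2\le n\le N). \tag{6}
$$

We show that $P\ge9\Gamma$ implies

$$
\Pi(x,y)\ge\tfrac23\,\mu(y)\qquad\text{for all }x,y. \tag{7}
$$

Keep only the outcomes in which the output and all its ancestors in generations $1,\dots,N-1$ are free. There are $P(P-1)^N$ such lines. Let $\mathbb E_{x,y}$ refer to a run in which members $1$ and $2$ are forced to follow $x$ and $y$. Equation (4) and Jensen's inequality give

$$
\Pi(x,y)\ge\Big(1-\frac1P\Big)^NW_N(y)\,\mathbb E_{x,y}\big[\hat Z^{-1}\big]\ge\Big(1-\frac NP\Big)\frac{W_N(y)}{\mathbb E_{x,y}[\hat Z]} . \tag{8}
$$

To bound the denominator, fix $n\le N$ and define, for $0\le j<n$,

$$
V_j(w)=\sum_{w'\in\Sigma^{n-j}}\frac{W_n(ww')}{W_j(w)},\qquad Y_j=z_1\cdots z_j\,\frac1P\sum_rV_j(X_j^r).
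$$

Then $Y_0=Z_n$ and $Y_{n-1}=z_1\cdots z_n$. Given generation $j-1$, the mean of $V_j$ for a free member is $(Pz_j)^{-1}\sum_rV_{j-1}(X_{j-1}^r)$. For each of the two forced members, Eq. (5) gives $V_j\le Z_{n-j}$. The conditional mean of $Y_j$ is therefore at most $Y_{j-1}+(2/P)z_1\cdots z_jZ_{n-j}$.

Set $\zeta_n=\mathbb E_{x,y}[z_1\cdots z_n]/Z_n$. Summing over $j$ yields

$$
\zeta_n\le1+\frac2P\sum_{j=1}^{n-1}\zeta_j\frac{Z_jZ_{n-j}}{Z_n}.
$$

Induction and Eq. (6) give $\zeta_n\le(1-2\Gamma/P)^{-1}$. Inserting this in Eq. (8) proves Eq. (7), because $\frac89\cdot\frac79>\frac23$.

A run with only free members also estimates $Z_N$. Equation (4) shows that $\hat Z$ is unbiased, and that the mean of $\hat Z^2/Z_N^2$ is the reweighted mean of $\hat Z/Z_N$. The same recursion with one forced member bounds this by $(1-\Gamma/P)^{-1}$. The relative variance of $\hat Z$ is thus at most $1/8$.

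## Application of the growth method

It remains to find weights that are cheap to evaluate and satisfy Eqs. (5) and (6) with a small $\Gamma$. The couplings across a cut add up to order $\alpha\ln N$ for $s=1$, and $\alpha N^{1-s}$ for $s<1$, so a worst-case energy estimate is not enough. We instead represent the bath by local Gaussian fields and cut those.

### Bath decomposition: auxiliary chains

Let $L_n$ and $L_n^\circ$ be the graph Laplacians of the path and of the ring with $n$ sites. The ring with two sites has a double edge. Define the matrix $A$ by

$$
\langle m,Am\rangle=4\sum_{i<j}K_{ij}(m_i-m_j)^2 .
$$

Its eigenvalues are $A(q)=8\sum_{r\ge1}\kappa(r)(1-\cos qr)$, with $q\in2\pi\mathbb Z/N$. For $y=2-2\cos q$ and $a=4\sinh^2(\omega/2)$, summing a geometric series gives

$$
2\sum_{r\ge1}e^{-\omega r}(1-\cos qr)=\coth\frac\omega2\;\frac y{y+a}.
$$

Consequently

$$
A=f(L_N^\circ),\qquad f(y)=\int\frac y{y+a}\,d\sigma(a),\qquad f(4)=F,
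$$

where $\sigma$ is a positive measure on $(0,\infty)$. With $x_i=(S_{1,i},S_{2,i})$, the Boltzmann weight is proportional to

$$
W(x)=\prod_{i=1}^N\rho(x_i)\,T(x_i,x_{i+1})\;e^{-\frac12\langle m,f(L_N^\circ)m\rangle}. \tag{9}
$$

Here $\rho(x_i)=\exp(-\tilde JS_{1,i}S_{2,i}+2m_i^2\sum_{j\ne i}K_{ij})$, and $T=R^2$ with $R=e^{\tau\Delta(\sigma_1^x+\sigma_2^x)/4}$.

All the frustration now sits in the one-slice factor $\rho$. In the rest of this section we use only three facts: $\rho>0$; $m_i$ is a function of $x_i$ with $|m_i|\le1$; and $R$ is a symmetric $d\times d$ matrix with positive entries.

For any $0<\epsilon\le1$ there is a finite sum

$$
g(y)=\sum_{l=1}^Mc_l\frac y{y+a_l},\qquad c_l>0,\quad 0<a_1<\dots<a_M, \tag{10}
$$

with $M=O(\log^2(N/\epsilon))$ and $|g-f|\le\epsilon f$ on $[N^{-2},4]$. This interval contains all nonzero eigenvalues of $L_N^\circ$. To construct $g$, let $a_-$ be the largest power of two not exceeding $\epsilon/N^2$, and $a_+$ the smallest one not below $4/\epsilon$.

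- Move the mass of $\sigma$ on $(0,a_-]$ to $a_-$. The relative error is at most $a_-/y\le\epsilon$.
- Replace $\sigma$ on $(a_+,\infty)$ by an atom at $a_+$ of weight $\int_{a>a_+}(a_+/a)\,d\sigma$. The relative error is at most $y/a_+\le\epsilon$.
- On each remaining dyadic interval, use the $k$-point Gauss rule of $\sigma$, or keep $\sigma$ if it has fewer than $k$ support points there. The rule has positive weights and is exact below degree $2k$. The Taylor series of $y/(y+a)$ about the midpoint has ratio at most $1/3$, and the function varies by at most a factor $2$. The relative error is therefore at most $3\cdot9^{-k}$, which is below $\epsilon$ for $k=O(1+\log\epsilon^{-1})$.

For the algorithm we take $\epsilon=1/(1+NF)$, so that

$$
\big|\langle m,[f(L_N^\circ)-g(L_N^\circ)]m\rangle\big|\le1,\qquad 1+Ng(4)\le2+NF. \tag{11}
$$

Each term of Eq. (10) describes an auxiliary nearest-neighbor chain $\psi$ attached to the spins. Indeed, for any graph Laplacian $L$,

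$$
\Big\langle m,\frac L{L+a}m\Big\rangle=\min_\psi\Big\{\frac1a\sum_{\text{edges }ij}(\psi_i-\psi_j)^2+\sum_i(\psi_i-m_i)^2\Big\}. \tag{12}
$$

### Intermediate weights: reflecting ends

Let $b=R\mathbf 1$, where $\mathbf 1$ is the vector of ones. For $1\le n<N$ we choose

$$
W_n(x)=b(x_1)b(x_n)\prod_{i=1}^n\rho(x_i)\prod_{i=1}^{n-1}T(x_i,x_{i+1})\;e^{-\frac12\langle m,g(L_n)m\rangle}. \tag{13}
$$

The auxiliary chains have free ends, so each spin also interacts with the mirror images of the string. For the last step we take $W_N=e^{-1/2}W$. Since this is the exact weight, the replacement of $f$ by $g$ introduces no bias.

Let $W_n^\circ$ be the weight (9) on a ring of $n$ slices, with the same $\rho$ and with $g$ in place of $f$. Let $Z_n^\circ$ be its sum. Deleting an edge lowers the minimum in Eq. (12). Moreover $T(\xi,\xi')\le b(\xi)b(\xi')$, since $R$ has positive entries. Cutting a ring or a chain can therefore only increase its weight. Equation (11) also gives $W_N\le W_N^\circ\le eW_N$. These facts prove Eq. (5), together with

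$$
Z_n^\circ\le eZ_n\qquad(2\le n\le N). \tag{14}
$$

The weights can be updated recursively. On a path of $j$ sites, minimize Eq. (12) over $\psi_1,\dots,\psi_{j-1}$. The result has the form $E_j+p_j(\psi_j-\phi_j)^2$, with $E_1=0$, $p_1=1$ and $\phi_1=m_1$. Completing the square gives

$$
p_{j+1}=1+\frac{p_j}{1+ap_j},\qquad \phi_{j+1}=\phi_j+\frac{m_{j+1}-\phi_j}{p_{j+1}},
$$

$$
E_{j+1}=E_j+\Big(1-\frac1{p_{j+1}}\Big)(m_{j+1}-\phi_j)^2 .
$$

Each string thus carries one number $\phi$ per auxiliary chain, and $u_j$ costs $O(1+M)$ operations for $j<N$. The last factor $u_N$ costs $O(N\log N)$ by fast Fourier transform.

### Gaussian domination

For $n\ge2$, any $h\in\mathbb R^n$ and any $d\times d$ matrices $O_1,\dots,O_n$ with nonnegative entries,

$$
\sum_x\prod_{i=1}^n\rho(x_i)\,(RO_iR)(x_i,x_{i+1})\;e^{-\frac12\langle m-h,\,g(L_n^\circ)(m-h)\rangle}\le Z_n^\circ\prod_i\|O_i\|, \tag{15}
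$$

where $\|\cdot\|$ is the operator norm. The proof is the transfer-matrix argument of Fröhlich, Simon and Spencer [9]. It holds for odd and even $n$.

Replace the minimum in Eq. (12) by a Gaussian integral over each auxiliary chain. This multiplies both sides of Eq. (15) by the same constant. Shift the fields by $h_i$, so that $h$ appears only in the gradient terms.

On $L^2(\Sigma\times\mathbb R^M)$, let $D$ be multiplication by $\rho\exp[-\sum_lc_l(\psi^{(l)}-m)^2/2]$. Let $G$ be convolution with $\exp[-\sum_lc_l(\psi^{(l)})^2/2a_l]$. Then $G^{1/2}$ is again a Gaussian convolution, and

$$
X=D^{1/2}(R\otimes G^{1/2})
$$

is a Hilbert-Schmidt operator. The left side of Eq. (15) becomes $\operatorname{Tr}\prod_iX(O_i\otimes U_i)X^\dagger$. Here $U_i$ is the unitary translation of all the fields by $h_i-h_{i+1}$, which commutes with $G^{1/2}$.

Hölder's inequality for Schatten norms bounds this trace by $\operatorname{Tr}(XX^\dagger)^n\prod_i\|O_i\|$. The last trace is the original one at $h=0$ with all $O_i$ equal to the identity. This proves Eq. (15).

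### Cutting the ring

We can now prove the central inequality. For $j,k\ge1$ and $n=j+k\le N$,

$$
Z_jZ_k\le d^2\sqrt{e\,[1+ng(4)]}\;\frac{n}{2\sqrt{jk}}\;Z_n^\circ . \tag{16}
$$

Its prefactor does not involve $\rho$ or $R$.

Put $B^\circ=g(L_n^\circ)$, $B=g(L_j)\oplus g(L_k)$ and $\varepsilon=1/n$. By Eq. (12), $B\le B^\circ$ as quadratic forms. Hence there is a centered Gaussian vector $h$ with covariance $(B+\varepsilon)^{-1}-(B^\circ+\varepsilon)^{-1}$. Covariances add under convolution, so

$$
e^{-\frac12\langle m,(B+\varepsilon)m\rangle}=\sqrt{\mathcal D}\;\mathbb E_h\,e^{-\frac12\langle m-h,(B^\circ+\varepsilon)(m-h)\rangle},\qquad \mathcal D=\frac{\det(B^\circ+\varepsilon)}{\det(B+\varepsilon)} .
$$

On the left, $\varepsilon\|m\|^2\le1$. On the right, dropping $\varepsilon$ from the exponent only increases it. Therefore

$$
e^{-\frac12\langle m,Bm\rangle}\le\sqrt{e\mathcal D}\;\mathbb E_h\,e^{-\frac12\langle m-h,B^\circ(m-h)\rangle}.
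$$

The product $Z_jZ_k$ is a sum over a ring with quadratic form $B$, in which two factors $T$ are replaced by $bb^{\mathsf T}=R\,\mathbf 1\mathbf 1^{\mathsf T}R$. Since $\|\mathbf 1\mathbf 1^{\mathsf T}\|=d$, applying Eq. (15) for each $h$ gives

$$
Z_jZ_k\le d^2\sqrt{e\mathcal D}\,Z_n^\circ . \tag{17}
$$

We are left with a determinant of free fields. The rational function $g+\varepsilon$ increases between its poles $-a_l$ and is positive at $0$. It therefore factorizes as

$$
g(y)+\varepsilon=\text{const}\prod_l\frac{y+a_l'}{y+a_l},\qquad 0<a_1'<a_1<a_2'<\dots<a_M'<a_M .
$$

With $a=4\sinh^2(\omega/2)$, the determinants of the ring and of the path are

$$
\det(L_n^\circ+a)=4\sinh^2\frac{n\omega}2,\qquad \det(L_j+a)=2\tanh\frac\omega2\,\sinh j\omega .
$$

It follows that

$$
\frac{\det(L_n^\circ+a)}{\det(L_j+a)\det(L_k+a)}=\frac{a+4}a\,Q(a),\qquad Q(a)=\Big[1-\frac{\sinh^2((j-k)\omega/2)}{\sinh^2(n\omega/2)}\Big]^{-1}.
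$$

The ratio $\sinh(u\omega)/\sinh(v\omega)$ is nonincreasing in $\omega$ for $0\le u<v$. Thus $Q$ is nonincreasing, from $n^2/(4jk)$ at $a=0$ to $1$ at infinity. Multiplying over the zeros and the poles, we obtain

$$
\mathcal D=\frac{g(4)+\varepsilon}{\varepsilon}\prod_l\frac{Q(a_l')}{Q(a_l)}\le[1+ng(4)]\,\frac{n^2}{4jk},
$$

where we used $Q(a'_{l+1})\le Q(a_l)$ and $Q(a_M)\ge1$. Together with Eq. (17), this proves Eq. (16).

By convexity, $\sum_{j=1}^{n-1}[j(n-j)]^{-1/2}\le\int_0^n[t(n-t)]^{-1/2}dt=\pi$. Equations (11), (14) and (16), with $e^{3/2}\pi/2<7.1$, then establish Eq. (6) for

$$
\Gamma=7.1\,d^2N\sqrt{2+NF}. \tag{18}
$$

## Limits of plaquette decomposition

We now turn to the cluster algorithms, for the kernels (3). The obstruction is a coexistence between phases of parallel and antiparallel qubits, as in the slow mixing of SW at a first-order Potts transition [14].

For $v\in\{0,\pm1\}$, let $\Omega_v$ be the set of configurations with $m_i=v$ on all but at most $N/20$ slices. Let $p_{\rm mix}$ be the equilibrium probability of lying outside these three sets. We prove that there are constants $\alpha_s$ and $c_s>0$, depending only on $s$, such that for $\alpha\ge\alpha_s$ and all $\tilde J,\tilde K$,

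$$
p_{\rm mix}\le\begin{cases}\exp(-c_s\alpha N^{1-s}),&s<1,\\ N^{-c_1\alpha},&s=1.\end{cases} \tag{19}
$$

Both cases start from Eq. (15), with all $O_i$ equal to the identity and $\epsilon\to0$ in Eq. (10):

$$
\big\langle e^{\langle h,Am\rangle}\big\rangle\le e^{\frac12\langle h,Ah\rangle}. \tag{20}
$$

### Phase coexistence: sub-Ohmic bath

Write $\bar m=N^{-1}\sum_im_i$. Outside the three sets, two independently chosen slices have different values of $m$ with probability above $1/20$. Hence $\sum_i(m_i-\bar m)^2>N/40$.

The terms with $r\le\pi/|q|$ give $A(q)\ge c\alpha|q|^s$ for $|q|\le\pi$, with $c>0$ depending on $s$. The smallest nonzero eigenvalue of $A$ is thus $\lambda\ge c\alpha N^{-s}$. Since $s<1$, we also have $\sum_{q\ne0}A(q)^{-1}\le CN/\alpha$, with $C$ depending on $s$.

Average Eq. (20) over $h$, taking $Ah$ Gaussian with covariance $\lambda/2$ on the vectors of zero sum. This gives

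$$
\big\langle e^{\frac\lambda4\sum_i(m_i-\bar m)^2}\big\rangle\le\prod_{q\ne0}\Big(1-\frac\lambda{2A(q)}\Big)^{-1/2}\le e^{\lambda CN/(2\alpha)} .
$$

For $\alpha\ge160C$, Markov's inequality yields $p_{\rm mix}\le e^{-\lambda N/320}$. This is the first case of Eq. (19).

### Phase coexistence: Ohmic bath

For $s=1$ we use a multiscale argument, modeled on those for the inverse-square Ising chain [15]. Gaussian domination takes the place of spin flips.

A *test* is a pair of disjoint intervals $I<I'$ of the same length $r$, whose sites are at most $4r$ apart. Let $\xi(m)$ be the difference between the averages of $m$ on the two intervals. The test *fires* if $|\xi|\ge1/2$. A family $\mathcal E$ of tests is *admissible* if the sets $I\times I'$ are disjoint.

On $I\times I'$ we have $K_{ii'}\ge\alpha/(32r^2)$. For an admissible family and any real vector $m$, the Cauchy-Schwarz inequality therefore gives

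$$
\sum_{\mathcal E}\xi(m)^2\le\frac8\alpha\langle m,Am\rangle .
$$

For each choice of signs, the linear form $\sum_{\mathcal E}\pm\xi(m)$ then equals $\langle h,Am\rangle$ for some $h$ with $\langle h,Ah\rangle\le8|\mathcal E|/\alpha$. By Eq. (20), it reaches $|\mathcal E|/2$ with probability at most $e^{-\alpha|\mathcal E|/64}$. Summing over the signs,

$$
\text{Prob}(\text{all tests of }\mathcal E\text{ fire})\le\theta^{|\mathcal E|},\qquad\theta=2e^{-\alpha/64}. \tag{21}
$$

Let $\delta(n)=\max(0,\frac1{20}-n^{-1/12})$. An interval of length $n$ is *pure* if $m$ takes one value, its color, on all but at most $\delta(n)n$ sites. To each interval we assign a list of admissible families contained in it. The list will be such that, if the interval is impure, all tests of some listed family fire. Let $U(n)$ be the sum of $\theta^{|\mathcal E|}$ over the list.

Fix a sufficiently large absolute constant $n_0$. For $n<n_0$, list the single tests on neighboring sites. An impure interval is not constant, so one of them fires, and $U(n)\le n\theta$.

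For $n\ge n_0$, put $\ell=\lceil n^{2/3}\rceil$ and list two kinds of family.

- For any two disjoint subintervals of length $\ell$, the unions of one listed family from each.
- For each site $i$ with more than $n^{5/6}$ sites on each side, the family of tests on $[i-2r,i-r)$ and $(i+r,i+2r]$, where $r$ runs over the powers of two in $[\ell,n^{5/6}/2]$. It has at least $\frac17\log_2n$ members.

Suppose that the interval is impure. If it contains two disjoint impure subintervals of length $\ell$, a family of the first kind fires. Otherwise there is a site $i$ contained in all impure subintervals of length $\ell$.

The subintervals of length $\ell$ to the left of $i$ are then pure. They share one color, because consecutive ones overlap in $\ell-1$ sites. The same holds on the right. Any interval of length $r\ge\ell$ on one side of $i$ thus has at most $\delta(\ell)(r+\ell)$ sites of the wrong color.

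If the two colors agreed, or if one side had at most $n^{5/6}$ sites, all but $\delta(\ell)n+2\ell+n^{5/6}+1$ sites would share one value. This number is below $\delta(n)n$, because $\delta(n)-\delta(\ell)\sim n^{-1/18}$, and the interval would be pure. Hence both sides are long and their colors differ. On each test interval of the family centered at $i$, the average of $m$ is within $1/5$ of the color. All these tests therefore fire.

The list has the required property, and

$$
U(n)\le n^2U(\ell)^2+n\,\theta^{\frac17\log_2n}.
$$

Take $\gamma=c_1\alpha$, with $c_1$ small and $\alpha_1$ large. We can then ensure $\gamma\ge9$, $\theta\le n_0^{-\gamma-1}$ and $\theta^{\frac17\log_2n}\le n^{-\gamma-2}$. This gives $U(n)\le n^{-\gamma}$ for $n<n_0$. For $n\ge n_0$, induction gives

$$
U(n)\le n^{2-4\gamma/3}+n^{-\gamma-1}\le n^{-\gamma}.
$$

Outside the three sets $\Omega_v$, the whole chain is impure. By Eq. (21), $p_{\rm mix}\le U(N)$, which completes the proof of Eq. (19).

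### One cluster update (SW, LR3, LR4, LOC4, LOC6)

These algorithms split the action into units $\mathcal S^l$. Each unit independently receives a bond graph $\eta$ compatible with the current spins $S$, with probability $w_\eta e^{\mathcal S^l(S)}$. The weights of the graphs compatible with any $S$ sum to $e^{-\mathcal S^l(S)}$ [3,4]. Clusters are then flipped, so the new configuration is compatible with all the graphs. For any prescribed $S'$, it follows that

$$
\text{Prob}(\eta\text{ is compatible with }S')\le e^{\mathcal S^l(S)-\mathcal S^l(S')} . \tag{22}
$$

Take $N\ge36$ odd and $\alpha\ge72$. Consider two slices at distance $3$ or $6$, so that $K=K_{ij}\ge1$. Let their four spins be equal in $S$, and let both slices be antiparallel in $S'$. The units that Ref. [3] assigns to this pair, and the resulting products of the bounds (22), are as follows. We write $K_3$ for the antiferromagnetic coupling of a unit.

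| Scheme | Units joining the two slices | Bound |
|---|---|---|
| SW, LOC4, LOC6 | four pairs with coupling $K$ | $e^{-4K}$ |
| LR3 | two triangles, $K_3=\frac12\ln\cosh2K$ | $e^{4K_3-4K}=[(1+e^{-4K})/2]^2$ |
| LR4 | one rectangle, $K_3=\frac14\ln\cosh4K$ | $e^{4K_3-4K}=(1+e^{-8K})/2$ |

The truncated variants of LR3 and LR4 use either their own row or the first one. Every entry is at most $(1+e^{-4})/2$.

Now take three slices $i,i+3,i+6$ whose six spins are equal. Up to a global flip, there are four ways to make all three antiparallel. The graphs joining them allow this with probability at most $4[(1+e^{-4})/2]^3<0.53$. With probability at least $0.47$, they force one of the three slices to remain parallel.

Split each block of nine consecutive slices into three such triples. This gives at least $N/4$ disjoint triples. In $\Omega_{\pm1}$, at least $N/5$ of them have six equal spins, and their graphs are independent. Reaching $\Omega_0$ requires that at most $N/20$ of them keep a parallel slice. Hoeffding's inequality then gives

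$$
\text{Prob}(\text{one update leads from }S\text{ into }\Omega_0)\le e^{-2(0.22)^2N/5}\le e^{-N/60},\qquad S\in\Omega_{\pm1}. \tag{23}
$$

## Results

We count arithmetic operations, elementary functions and uniform random numbers at unit cost. The tables $K_{ij}$ and $(a_l,c_l)$ depend only on the bath and on $N$, and we regard them as input.

**Theorem 1.** *For any weight of the form (9), let $P=\lceil64\,d^2N\sqrt{2+NF}\,\rceil$. The CG update obeys detailed balance and costs*

$$
O\Big(d^3N^2\sqrt{2+NF}\;\log^2[N(1+F)]\Big) \tag{24}
$$

*operations. After $t$ updates from any initial configuration, the total variation distance from equilibrium is at most $3^{-t}$. Every nonconstant observable has $|C(t)|\le3^{-t}$, and hence $t_{\rm aut}=1$. In particular, for the Ohmic action of Ref. [3] the cost is*

$$
O\big(\sqrt{1+\alpha}\;N^{5/2}\log^2[N(1+\alpha)]\big),
$$

*with an absolute constant, for all $J$, $\Delta$ and $\tau$.*

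Indeed, Eq. (18) gives $P\ge9\Gamma$. By Eq. (7), $\Pi$ is then a mixture of an exact independent sample, with weight $2/3$, and of another Markov kernel that preserves $\mu$. Both bounds $3^{-t}$ follow.

For the cost, each generation before the last needs $O(dP(1+M))$ operations, including the draws, which can be made with an alias table. Strings are stored through pointers to their parents. The last generation needs $O(dPN\log N)$ operations. The sum is Eq. (24).

The theorem holds in either phase and at any transition between them. It also remains useful as $\tau\to0$. For a bath with a cutoff,

$$
NF=8N\tau^2\sum_k\frac{\lambda_k^2}{\sinh\omega_k\tau}\le8\beta\sum_k\frac{\lambda_k^2}{\omega_k}.
$$

At fixed temperature, refining the Trotter step therefore costs only $O(N^2\log^2N)$.

**Theorem 2.** *Fix $0<s\le1$, $\tilde K>0$ and a sufficiently large $\alpha$ in Eq. (3). For every large odd $N$ there is an antiferromagnetic coupling $\tilde J_N>0$, bounded uniformly in $N$, with the following property. For each of SW, LR3, LR4, LOC4 and LOC6, the observable $|\bar m|$ measured in Ref. [3] has*

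$$
t_{\rm aut}\ge\begin{cases}N^{c\alpha},&s=1,\\ \exp(c\,\alpha N^{1-s}),&s<1,\end{cases} \tag{25}
$$

*where $c>0$ depends only on $s$.*

To choose $\tilde J_N$, note that $\langle m_i^2\rangle=(1+\langle S_{1,i}S_{2,i}\rangle)/2$. At $\tilde J=0$ the model is a connected ferromagnet, so this exceeds $1/2$. The field exerted on a slice by all the others is bounded uniformly in $N$. Hence $\langle m_i^2\rangle<1/2$ beyond a value of $\tilde J$ independent of $N$. We choose $\tilde J_N$ in between, with $\langle m_i^2\rangle=1/2$.

Let $\Omega=\Omega_1\cup\Omega_{-1}$, and take $N$ so large that $p_{\rm mix}\le0.02$. The fraction of parallel slices is at most $1/20$ on $\Omega_0$ and at least $19/20$ on $\Omega$. Its mean is $1/2$, so both sets have probability at least $0.45$. The observable $Y=|\bar m|$ is at most $0.05$ on $\Omega_0$ and at least $0.9$ on $\Omega$. Thus $\operatorname{Var}Y\ge(0.45)^2(0.85)^2>1/8$.

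Put $p=p_{\rm mix}+e^{-N/60}$. By Eq. (23), an equilibrium update leaves $\Omega$ with probability at most $p$. By stationarity, it enters $\Omega$ with the same probability. Within either $\Omega$ or $\Omega_0$, $Y$ varies by at most $0.1$. Therefore

$$
1-C(t)=\frac{\langle(Y_t-Y_0)^2\rangle}{2\operatorname{Var}Y}\le4\,(0.01+2p_{\rm mix}+2tp)\le0.04+16\,tp .
$$

This forces $t_{\rm aut}\ge1/(30p)$, and Eq. (19) gives Eq. (25).

The two theorems separate the methods within the Ohmic model of Ref. [3]. For any exponent $z$ there is a fixed $\alpha$ at which all five cluster algorithms need more than $N^z$ updates to decorrelate, while CG needs $O(N^{5/2}\log^2N)$ operations in total. For a sub-Ohmic bath the gain exceeds every power of $N$.

Theorem 1 also covers $n_q$ qubits in a common bath with arbitrary $zz$ couplings and longitudinal fields. One takes $d=2^{n_q}$ and $m=n_q^{-1}\sum_lS_l$, and multiplies $F$ by $n_q^2/4$. The exponent of $N$ is unchanged.

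If the Hamiltonian is invariant under permutations of the qubits, as for a uniform all-to-all antiferromagnet, the dependence on $n_q$ becomes polynomial. The trace then splits into sectors of total spin $S$, with multiplicities $\binom{n_q}{n_q/2-S}-\binom{n_q}{n_q/2-S-1}$. Each sector has the form (9), with $d=2S+1$ and $R=e^{\tau\Delta S^x/2}$. Its weight is estimated by $\hat Z$, whose relative variance is at most $1/8$. Choosing a sector with the estimated weights and running CG samples the history of the total magnetization. For total variation error $\epsilon$, the time is polynomial in $n_q$, $N$, $F$ and $1/\epsilon$.

## Conclusions

The frustrated double chain can be sampled at a cost $N^{5/2}$, up to logarithms, for every exchange coupling and every bath of the form (2). This replaces a numerically observed reduction of the autocorrelation time with a guarantee valid throughout the phase diagram. The reason is that the frustration enters only through the weight of a single slice, to which Gaussian domination is insensitive. The plaquette algorithms of Ref. [3] have no bound with a fixed exponent.

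Two limitations should be kept in mind. First, the population in Theorem 1 is a worst-case sufficient size with a large constant, although detailed balance holds for any smaller $P\ge2$. Second, Theorem 2 concerns strong dissipation at phase coexistence. We therefore do not claim that CG is faster at the particular parameters simulated in Ref. [3], and wherever a cluster algorithm decorrelates quickly it remains the cheaper choice. It remains open whether the exponent $5/2$ can be lowered for general baths, and whether the cost can be made polynomial in the number of qubits without permutation symmetry.
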